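# Stability of one hole in the t–J–Holstein model on the infinite lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the small-$J$ energy of one hole in the $t$–$J$–Holstein model in the thermodynamic limit, with all phonon modes and no phonon cutoff. In every dimension $d\ge2$ it is asymptotic to the energy of a Holstein polaron in an optimal ferromagnetic bubble, uniformly in the phonon frequency and in bounded coupling. On the square lattice with adiabatic phonons, the hole collapses abruptly at $\lambda_c(J)=\lambda_*-(s_c+o(1))\sqrt J$. For $\lambda\ge\lambda_*$ its magnetic energy is of order $J\log^2(1/J)$. With dynamical phonons it is of order $\sqrt J$ at every coupling. The constants in all three laws are identified.

## I. Introduction

A hole in a Mott insulator is dressed by both spins and phonons. A basic question is when this dressing turns it into a small polaron, and whether frozen phonons give the right answer.

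Greco and Dobry [1] diagonalized a four-site cluster. With frozen phonons they found a critical coupling $\lambda_c$ that is independent of $J$ in the Nagaoka regime and decreases at larger $J$. They found similar behaviour at small phonon frequency. Later work treated 20 sites adiabatically, outside the Nagaoka regime [2], infinite dimensions [3], and a spin-wave model by diagrammatic Monte Carlo [4].

Nagaoka's theorem [5] covers $J=0$, and Miyao [6] extended it to Holstein phonons. Katsura and Miyao [7] compare a related model with a spinless polaron when the ground state is fully polarized. On the infinite lattice the background is antiferromagnetic at every $J>0$, and the hole is expected to polarize only a bubble around itself. Without phonons this is the familiar Nagaoka polaron [5,8].

Here we prove the bubble picture in the presence of phonons and derive the stability of the hole from it. Section II contains the model, the results and the proofs. Section III gives the conclusions.

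## II. Models and results

The Hamiltonian is

$$H=-t\sum_{\langle ij\rangle\sigma}(\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\text{H.c.})+J\sum_{\langle ij\rangle}\Big(\mathbf S_i\cdot\mathbf S_j-\frac{n_in_j}4\Big)+\sum_i\Big(\frac{p_i^2}{2M}+\frac K2u_i^2-\alpha u_in_i\Big).$$

We set $t=1$, $\lambda=\alpha^2/K$ and $\omega=\sqrt{K/M}$, and put one hole on a $d$-dimensional torus of even side $L$. At $\omega=0$ the energy is minimized over classical $u_i$.

Write a state as $\Psi=(\Psi_x)$, where $x$ is the position of the hole. In Nagaoka's basis [5], after shifting the oscillators and subtracting the undoped energy and the constant $\lambda$, the Hamiltonian becomes $H_0+JW$ with

$$(H_0\Psi)_x=-\sum_{y\sim x}U_{xy}\Psi_y+\big[\omega N-g(a_x+a_x^\dagger)\big]\Psi_x,\qquad W=A_L-\sum_bP_b\ge0 .$$

Here:

- $g^2=\lambda\omega/2$, and $N$ is the phonon number.
- $U_{xy}$ moves the hole from $y$ to $x$.
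- $P_b$ projects on the singlet of the bond $b$, and vanishes if $b$ contains the hole.
- $A_L$ is the largest eigenvalue of $\sum_bP_b$ without a hole.

Let $\epsilon=\lim A_L/L^d$. The Néel state gives $\epsilon\ge d/2$. Let $E_h$ be the ground-state energy of $H_0+JW$.

Dropping the spins from $H_0$ gives the Holstein polaron Hamiltonian $h$. Its ground-state energy on $\mathbb Z^d$ is $E_{\rm pol}$. Confining the hole to a finite set $\Omega$ raises this energy by an amount $\Delta(\Omega)$. Define

$$F(J)=\min_\Omega\big[\Delta(\Omega)+\epsilon J|\Omega|\big].$$

**Theorem 1.** *Fix $d\ge2$, $\bar\lambda<\infty$ and $\delta>0$. There is $J_0>0$ such that for $0<J<J_0$, $L\ge L_0(J)$, all $0\le\lambda\le\bar\lambda$ and all $\omega\ge0$,*

$$|E_h-E_{\rm pol}-F(J)|\le\delta F(J).$$

In a) and b) we take $d=2$. All limits are $J\to0$ with $L\ge L_0(J)$, so the asymptotic laws for $F$ also hold for $E_h-E_{\rm pol}$.

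### a) Adiabatic phonons

At $\omega=0$ the polaron problem is to minimize, over normalized $f$ on $\mathbb Z^2$,

$$\mathcal E_\lambda(f)=\|\nabla f\|^2-\tfrac\lambda2\|f\|_4^4 .$$

If $e(\lambda)$ is the infimum, then $E_{\rm pol}=-4+e(\lambda)$. We have $e(\lambda)<0$ exactly when $\lambda$ exceeds the Holstein threshold [9]

$$\lambda_*=\inf_f 2\|\nabla f\|^2/\|f\|_4^4\in(0,8].$$

We show below that minimizers exist for $\lambda\ge\lambda_*$. The results involve the following constants.

- $I_*>0$ is the smallest $\|f\|_4^4$ among minimizers at $\lambda_*$.
- $\nu>0$ is the largest $\frac\lambda2\|f\|_4^4-e(\lambda)$ among minimizers at $\lambda$.
- $a(\nu)$ is the area of the unit ball of the norm $|x|_\nu=\max\{k\cdot x:2\sum_i(\cosh k_i-1)\le\nu\}$.
- $\mu(\lambda)$ is the infimum of $\int(|\nabla u|^2-\frac\lambda2u^4)$ over $L^2$-normalized $u\in H^1_0$ of a disc of unit area. It is positive for $\lambda\le8$.

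**Theorem 2.** *Let $\omega=0$.*

*(i) For $\lambda<\lambda_*$, $\ F\sim2\sqrt{\mu(\lambda)\epsilon J}$.*

*(ii) For $\lambda\ge\lambda_*$, $\ F\sim\frac14\epsilon\,a(\nu)\,J\log^2(1/J)$.*

*(iii) Let $\lambda=\lambda_*-s\sqrt J$ and $s_c=4\sqrt{\epsilon\mu(\lambda_*)}/I_*$. Let $I=\sum_x\|\Psi_x\|^4$ in any ground state of the full model. Then $I\to I_*$ for $0<s<s_c$, and $I\to0$ for $s>s_c$.*

The quantity $I$ is proportional to the sum of the squared distortions caused by the hole, and it is nondecreasing in $\lambda$. It therefore crosses every level between $0$ and $I_*$ at

$$\lambda_c(J)=\lambda_*-(s_c+o(1))\sqrt J .$$

### b) Dynamical phonons

For $\omega>0$, write the bottom of the Holstein polaron band as $E_{\rm pol}+t^*|k|^2+O(|k|^4)$. Let $j_0$ be the first zero of the Bessel function of order zero.

**Theorem 3.** *(i) For every $\lambda\ge0$ and $\omega>0$, $\ F\sim2j_0\sqrt{\pi t^*\epsilon J}$.*

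*(ii) For all $\lambda,\omega,J>0$, $\ F\ge\sqrt{2\lambda_*\epsilon J}\,e^{-\lambda/4\omega}$.*

*(iii) For each $\lambda>16$ there are $c,C>0$ such that, for small $J$, $\ F\le CJ\log^2(1/J)$ whenever $\omega\log(1/J)\le c$.*

### c) Proof of Theorem 1

The constants $c,C$ depend only on $d$ and $\bar\lambda$, and $C_\delta$ also depends on $\delta$. We take $\lambda,\omega>0$ until the end of the proof. We write $Z^r$ for the sites within graph distance $r$ of $Z$, $\Lambda_r(x)$ for the cube of radius $r$ about $x$, and $\rho_\Psi(Z)=\sum_{x\in Z}\|\Psi_x\|^2$.

Label configurations by $i=(x,n)$, where $n$ lists the phonon occupations. The off-diagonal elements of $h$ are nonpositive, so on the torus it has a unique ground state $\phi>0$, of energy $E_L$. Put $Q(\Psi)=\langle\Psi,(H_0-E_L)\Psi\rangle$. Writing $\Psi=\phi\xi$ gives

$$Q(\Psi)=\sum_{\{i,j\}}|h_{ij}|\,\phi_i\phi_j\|\xi_i-U\xi_j\|^2,\tag{1}$$

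where $U=U_{xy}$ for a hop and $U=1$ otherwise. Thus $Q\ge0$, and replacing each spin vector $\Psi_i$ by its norm does not increase $Q$. Completing a square gives

$$\langle\Psi,\omega N\Psi\rangle\le2Q(\Psi)+C\|\Psi\|^2.\tag{2}$$

We use the standard IMS localization formula. If $\sum_jf_j(x)^2=1$, then

$$\sum_jQ(f_j\Psi)\le Q(\Psi)+\sum_{\langle xy\rangle}\sum_j(f_j(x)-f_j(y))^2\|\Psi_x\|\|\Psi_y\|.$$

It also holds on $\mathbb Z^d$, with $E_{\rm pol}$ in place of $E_L$. Taking the translates of one cutoff gives $\Delta(\Lambda_R)\le C/R^2$ and $|E_L-E_{\rm pol}|\le C/L^2$. Taking the cosine and sine of a ramp between distances $1$ and $r\ge2$ from a set $S$ gives a function $\zeta$, supported in $S^r$, with

$$Q(\zeta\Psi)\le Q(\Psi)+Cr^{-2}\rho_\Psi(S^c),\qquad\|\zeta\Psi\|^2\ge\|\Psi\|^2-\rho_\Psi(S^c).\tag{3}$$

**Lemma 1.** *For every set $Z$ and every $r\ge1$, $\ \rho_\Psi(Z^r)\le e^{Cr}[Q(\Psi)+\rho_\Psi(Z)]$.*

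*Proof.* It suffices to treat $h$. Let $\psi>0$ be the ground state of $h+V(x)$, where $|V|\le1$. Its eigenvalue equation gives

$$\psi(y,n)\le(\omega|n|+C)\,\psi(x,n)\qquad(y\sim x).\tag{4}$$

The operator $\sum_ya_y-g/\omega$ lowers the energy by $\omega$, so

$$\sum_ya_y\psi_x=(g/\omega)\,\psi_x.\tag{5}$$

The vectors $a_y\psi_x$ have nonnegative entries. Hence

$$\omega\sum_y\|a_y\psi_x\|^2\le\omega\Big\|\sum_ya_y\psi_x\Big\|^2=\tfrac\lambda2\|\psi_x\|^2 .$$

So at every site at least half of $\|\psi_x\|^2$ lies on $\omega|n|\le\lambda$. By (4), $\rho_\psi(Z^1)\le C_1\rho_\psi(Z)$ with $C_1\ge1$ independent of $V$.

Choose $V=1_Z-C_1^{-1}1_{Z^1}$. Then $\langle\psi,V\psi\rangle\ge0$, so $h+V\ge E_L$. This is the case $r=1$, and iteration gives the rest. ∎

Lemma 1 with $Z=\Omega^c$ gives $\Delta(\Omega)\ge e^{-C|\Omega|^{1/d}}$. Together with the bound for cubes, this yields, for small $J$,

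$$cJ\log^d(1/J)\le F(J)\le CJ^{2/(d+2)}.\tag{6}$$

The next lemma is a local form of Nagaoka's theorem, uniform in $L$ and $\omega$.

**Lemma 2.** *For $r\ge1$, $\ s_r(\Psi):=\sum_x\sum_{b\subset\Lambda_r(x)}\|P_b\Psi_x\|^2\le e^{Cr}Q(\Psi)$.*

*Proof.* With the hole at $x$, let $1-\Pi_r$ project on the states symmetric in all spins of $\Lambda_r(x)\setminus\{x\}$. Put $\pi_r=\|\Pi_r\Psi\|^2$. The punctured cube is connected, so $\pi_r\le C(r)s_r$.

Let $\chi_j$ be self-adjoint spin operators, possibly depending on the hole position, with $\sum_j\chi_j^2=1$. Put $X_{xy}=U_{xy}-\sum_j\chi_jU_{xy}\chi_j$, so that $X_{xy}^\dagger=X_{yx}$. If every $X_{xy}$ annihilates the states symmetric in $\Lambda_r(y)$, then

$$\sum_jQ(\chi_j\Psi)-Q(\Psi)=\sum_{x\sim y}\langle\Psi_x,X_{xy}\Psi_y\rangle\le2d\max\|X_{xy}\|\,\pi_r.\tag{7}$$

*Distant singlets.* Fix one of the $2d$ coverings of the torus by columns of parallel dimers. Let $R_\eta$ project on the states whose singlet dimers form exactly the set $\eta$. Only the dimers meeting $\{x,y\}$ feel a hop, so (7) gives $\sum_\eta Q(R_\eta\Psi)\le Q+C\pi_2$.

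Apply Lemma 1 to $R_\eta\Psi$, with $Z$ the set of sites covered by $\eta$. The hole is never in $Z$, and a cube $\Lambda_r$ contains at most $Cr^d$ dimers. Summing over $\eta$ and over coverings gives

$$s_r\le e^{Cr}(Q+\pi_2).\tag{8}$$

It remains to prove $\pi_2\le CQ$.

*High phonon energy.* Apply (7) to $\Pi_2$ and $1-\Pi_2$, with $r=3$. By (2) and (8),

$$\langle\Pi_2\Psi,\omega N\,\Pi_2\Psi\rangle\le C_2(Q+\pi_2).$$

So the configurations with $\omega|n|>2C_2$ contribute at most $(Q+\pi_2)/2$ to $\pi_2$.

*Low phonon energy.* For $\omega|n|\le2C_2$, (4) makes $\phi(x,n)$ and $\phi(y,n)$ comparable at bounded distance. Given $b\subset\Lambda_2(x)$ with $x\notin b$, move the hole along a bounded path avoiding $b$ to a plaquette containing $b$. These hops commute with $P_b$.

Now move the hole once around the plaquette. This permutes three spins cyclically. The cycle has eigenvalues $e^{\pm2\pi i/3}$ on their total-spin-$\frac12$ subspace, which contains the range of $P_b$.

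Hence $\|P_b\xi(x,n)\|$ is at most the sum of the hopping differences in (1) along the path and the loop. Each hop is used boundedly often, so these configurations contribute at most $CQ$ to $\pi_2$. Adding the two contributions gives $\pi_2\le CQ$. ∎

We now coarse-grain, in the spirit of Donsker and Varadhan [10]. Fix a small $\delta$ and put $\ell=\lceil8d/\delta\rceil$. Divide the torus into boxes $B$, called blocks, with sides in $[D,2D]$. Divide each block into cells $\gamma$ with sides in $[\ell,2\ell]$. The integer $D$ will be large, depending on $\delta$ but not on $J$.

The operators $\sigma_\gamma=\sum_{b\subset\gamma}P_b$ commute. Put $\sigma_B=\sum_{\gamma\subset B}\sigma_\gamma$. By Lemma 2, there is an integer $r=e^{O(D)}$, $r\ge D$, with $s_{2D}\le rQ$.

Let $R_\sigma$ be the joint spectral projections of the $\sigma_\gamma$, and let $\sum_j\chi_j(\sigma)^2=1$. For $X=P_b$ or $X=U_{xy}$,

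$$X-\sum_j\chi_jX\chi_j=\sum_{\sigma,\sigma'}\kappa(\sigma,\sigma')R_\sigma XR_{\sigma'},\qquad\kappa=1-\sum_j\chi_j(\sigma)\chi_j(\sigma').\tag{9}$$

Since $X$ affects at most two cells, each $\sigma$ has at most $C_\delta$ partners $\sigma'$ in this sum. They differ from $\sigma$ only in those cells, and by at most $C_\delta$.

Call a union of blocks an *animal at $x$* if its blocks and the point $x$ form a connected family when members at distance at most $3r$ are joined. The empty set is allowed.

**Lemma 3.** *For large $D$ and $L$, with the hole at $x$,*

$$W\ge\max_{\Omega\text{ animal at }x}Y_\Omega-C_\delta,\qquad Y_\Omega=\sum_{B\subset\Omega}\big[(\epsilon-3\delta)|B|-\sigma_B\big].$$

*Proof.* Let $A_B$ be the largest eigenvalue of $\sum_{b\subset B}P_b$ without a hole. Restricting the lattice-symmetric mixture of undoped ground states gives

$$A_B\ge A_LL^{-d}(1-1/D)|B|\ge(\epsilon-3\delta/4)|B| .$$

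Product trial states show that the sum of $P_b$ over the bonds disjoint from $\Omega$ is at most $A_L-\sum_{B\subset\Omega}A_B$. At most $\delta|\Omega|/4$ bonds meet $\Omega$ without lying inside a cell. Therefore, for each fixed union of blocks,

$$W\ge Y_\Omega+2\delta|\Omega|.\tag{10}$$

To pass to the maximum, use the Gibbs weights $p_\Omega(\sigma)\propto e^{\beta Y_\Omega}$ on animals, with $\beta$ small. Apply (9) with $\chi_\Omega=\sqrt{p_\Omega}$ and $X=P_b$. Let $q_b$ be the $p$-probability that $\Omega$ meets $b$.

Passing from $\sigma$ to $\sigma'$ multiplies the unnormalized weights by $e^{\tau}$, where $|\tau|\le C_\delta\beta\le1$ and $\tau=0$ unless $\Omega$ meets $b$. Hence

$$\kappa\le1-\frac{(\mathbb E_pe^{\tau/2})^2}{\mathbb E_pe^\tau}=\frac{\operatorname{Var}_p(e^{\tau/2})}{\mathbb E_pe^\tau}\le C_\delta\beta^2q_b(\sigma).$$

The same bound holds with $\sigma'$. By Cauchy–Schwarz, the error (9) lies between $\pm C_\delta\beta^2q_b$. Also $\sum_bq_b\le2d\,\mathbb E_p|\Omega|$. Fix $\beta$ so small that the total error is at most $\delta\,\mathbb E_p|\Omega|$. Then (10) and Jensen's inequality give

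$$W\ge\mathbb E_p\big(Y_\Omega+\delta|\Omega|\big)\ge\max_\Omega Y_\Omega-\beta^{-1}\log\sum_\Omega e^{-\beta\delta|\Omega|}.$$

Walking around a spanning tree shows that there are at most $(Cr^d)^{2k}\le e^{CDk}$ animals with $k$ blocks. Each has volume at least $kD^d$. Since $d\ge2$, the last sum is at most $2$ for large $D$. ∎

We also need control of the shape of the bubble. Let $\Delta_v(\Omega)=\inf\operatorname{spec}(h+v1_{\Omega^c})-E_{\rm pol}$ on $\mathbb Z^d$, so that $\Delta_\infty=\Delta$. Define $F_v$ as $F$ was defined, using $\Delta_v$ and an infimum. Call $\Omega$ *regular* if it lies in a cube of radius $d|\Omega|^{1/d}$ and has at most $C|\Omega|^{1-1/d}$ boundary bonds.

**Lemma 4.** *For $0<v\le\infty$, every finite $\Omega$ can be replaced by a regular set of equal size without increasing $\Delta_v$. For fixed $v$, $F_v/F\to1$ as $J\to0$, uniformly in $\lambda\le\bar\lambda$ and $\omega$.*

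*Proof.* We use two-point symmetrization [11]. Consider the lattice reflections $y\mapsto\bar y$ in coordinate and diagonal mirrors. Fix a point $o$ that lies on no mirror, with $|o|<\frac12$. For a given mirror, whenever exactly one of $y,\bar y$ belongs to $\Omega$, move it to the side of $o$.

This does not increase $\Delta_v$. To see this, work in a large box symmetric under the reflection, with $V=v1_{\Omega^c}$. The ground-state energy is determined by the expectation of $e^{-T(h+V)}$, as $T\to\infty$, in the constant function times the phonon vacuum. By Feynman's formula [12], this expectation is the limit, as $\eta=T/m\to0$, of

$$\sum_{x_1,\dots,x_m}\prod_i\big(\delta_{x_ix_{i+1}}+\eta1_{x_i\sim x_{i+1}}\big)\prod_ie^{-\eta V(x_i)}\prod_{i,j}\exp\big(\tfrac12g^2\eta^2e^{-\omega\eta|i-j|}\delta_{x_ix_j}\big).$$

Describe each $x_i$ by its image on the side of $o$ and a sign $\varsigma_i$, with weight $\frac12$ for points on the mirror. Each pair factor has the form $a+a'\varsigma_i\varsigma_j$ with $a,a'\ge0$. Each potential factor has the form $a_i+a_i'\varsigma_i$ with $a_i\ge0$. The sum over signs is thus a polynomial in the $a_i'$ with nonnegative coefficients. The move replaces $a_i'$ by $|a_i'|$, so it cannot decrease the sum. Now let the box grow.

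Each nontrivial move decreases $\sum_{x\in\Omega}|x-o|^2$, so finitely many moves lead to a set stable under all of them. Any two points on a line parallel to $e_i$ or $e_i\pm e_j$ are mirror images. The stable set therefore meets every coordinate line in an interval. Along these coordinate and diagonal lines it is closed under decreasing $|x|$.

If $R$ is its largest coordinate in absolute value, it contains an axis point at distance $R$. It then contains a point with all coordinates at least $\lfloor R/d\rfloor$ in absolute value, and the box between that point and the origin. So $|\Omega|\ge(R/d)^d$, and there are at most $2d(2R+1)^{d-1}$ boundary bonds.

For the second assertion, note that $F_v\le F$. Take a regular $\Omega$ and a normalized state $\psi$ attaining $F_v$ to within $J$. Then $\rho_\psi(\Omega^c)\to0$. Apply (3) with a fixed radius $R$ such that $CR^{-2}\le v$. This gives

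$$\Delta(\Omega^R)+\epsilon J|\Omega^R|\le(1+o(1))(F_v+J)+CR^dJ|\Omega|^{1-1/d}.$$

Since $|\Omega|\le CF/J$ and $F/J\to\infty$ by (6), the errors are $o(F)$. ∎

**Upper bound.** Take a regular minimizer $\Omega$ for $F$. Polarize its spins and put the hole in the confined polaron ground state. Outside $\Omega$, use the restriction of the symmetric mixture of undoped ground states. Only the bonds meeting $\Omega$ contribute to $\langle W\rangle$, each by $A_L/(dL^d)$. Regularity and (6) give $E_h\le E_{\rm pol}+(1+o(1))F$.

**Lower bound.** Let $\Psi$ be a normalized ground state. By the upper bound, $Q(\Psi)\to0$.

Let $\theta_B$ be the function of $\sigma_B$ that is $0$ for $\sigma_B\le1$, equals $\pi/2$ for $\sigma_B\ge\delta|B|$, and is linear in between. For each union of blocks $S$, put

$$\chi_S=\prod_{B\subset S}\cos\theta_B\prod_{B\not\subset S}\sin\theta_B .$$

In (9), $\kappa=1-\prod_B\cos(\theta_B-\theta_B')\le C_\delta D^{-2d}$. For a hop, the operator (9) annihilates the states symmetric in $\Lambda_{2\ell}(y)$. So (7) and Lemma 2 give, for large $D$,

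$$\sum_SQ(\chi_S\Psi)\le(1+\delta)Q(\Psi).$$

On the range of $\chi_S$, every block outside $S$ has $\sigma_B\ge1$. Hence every state $\Phi=f(x)\chi_S\Psi$ satisfies

$$\rho_\Phi(S^c)\le s_{2D}(\Phi)\le rQ(\Phi).\tag{11}$$

Apply (3) to $\chi_S\Psi$. By (11), this multiplies $Q$ by at most $1+C/r\le1+\delta$. Split the result over the connected components $G$ of $S^r$, between which there is no hopping. Call the pieces $\Phi_j$, and put $w_j=\|\Phi_j\|^2$ and $\Omega_j=G\cap S$.

Each $\Omega_j$ is an animal at every $x\in G$. On the range of $\chi_S$ it satisfies $Y_{\Omega_j}\ge(\epsilon-4\delta)|\Omega_j|$. Using Lemma 3 for the last inequality, we obtain

$$\sum_jw_j\ge1-2rQ(\Psi),\qquad\sum_jQ(\Phi_j)\le(1+\delta)^2Q(\Psi),\qquad(\epsilon-4\delta)\sum_jw_j|\Omega_j|\le\langle W\rangle+C_\delta.$$

Put $v=\delta/r$. For every $j$,

$$(1+\delta)Q(\Phi_j)+\epsilon J|\Omega_j|w_j\ge(F_v-CL^{-2})w_j.$$

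If $|\Omega_j|>1/J$, this follows from $F_v\le1$. Otherwise $G$ embeds in $\mathbb Z^d$ for $L\ge L_0(J)$, and it follows from (11). Summing over $j$,

$$(1+C\delta)(E_h-E_L)+C_\delta J\ge(1-o(1))(F_v-CL^{-2}).$$

Lemma 4 and (6) now give the lower bound, since $\delta$ is arbitrary.

Finally, all finite-volume energies are continuous at $\lambda=0$ and at $\omega=0$. For the latter, dropping the ionic kinetic energy and using coherent trial states pins the energy to within $\omega/2$ per site of its adiabatic value. Cubes approximate $E_{\rm pol}$ uniformly, and for fixed $J$ only finitely many regular shapes compete in $F$. The theorem and the existence of regular minimizers thus extend to these cases. ∎

### d) Proof of Theorem 2

For $u\in H^1(\mathbb R^2)$ and $m>0$, the sharp Hausdorff–Young inequality [13] and Hölder's inequality give

$$\|u\|_4^4\le\tfrac{16}{27}\|\hat u\|_{4/3}^4\le\tfrac{16}{27}\,\frac{(m^2\|u\|^2+\|\nabla u\|^2)^2}{4\pi m^2}.$$

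Optimizing in $m$ gives $\|u\|_4^4\le\frac{16}{27\pi}\|u\|^2\|\nabla u\|^2$. In particular $\mu(\lambda)>0$ for $\lambda\le9$.

Interpolate a lattice function $f$ linearly on half-plaquettes. This preserves $\|\nabla f\|$ and changes the $L^2$ and $L^4$ norms by $O(\|\nabla f\|)$. So for normalized $f$ with small gradient,

$$\mathcal E_\lambda(f)\ge c\|\nabla f\|^2\qquad(\lambda\le9).\tag{12}$$

**Compactness.** Suppose $\lambda_k\to\lambda$, $\mathcal E_{\lambda_k}(f_k)\to e(\lambda)$ and $\|\nabla f_k\|\ge c$. Since $e\le0$, we have $\|f_k\|_4\ge c$. After translations, a subsequence has a weak limit $f$ with $m=\|f\|^2>0$. The Brezis–Lieb splitting [14] gives

$$e\ge\mathcal E_\lambda(f)+(1-m)e\ge e+\tfrac\lambda2(m^{-1}-1)\|f\|_4^4 .$$

So $m=1$, the convergence is strong, and $f$ is a minimizer.

This gives minimizers for $\lambda>\lambda_*$. By (12), letting $\lambda\downarrow\lambda_*$ gives one at $\lambda_*$. It also shows that the minimizers at fixed $\lambda$ form a compact set up to translations. There are none for $\lambda<\lambda_*$.

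Now let $J\to0$ and $\lambda_J\to\lambda$. Take optimal pairs $(\Omega,f)$ for $F$, with $\Omega$ regular and $f\ge0$. Along a subsequence, one of two cases occurs.

- *Narrow case:* $f$ converges, after translations, to a minimizer.
- *Wide case:* $\|\nabla f\|\to0$, which forces $e(\lambda)=0$ and $\lambda\le\lambda_*$.

In the wide case, (6) and (12) give $\|\nabla f\|^2\le C\sqrt J$. Rescale lengths by $J^{-1/4}$. The normalized interpolants are then bounded in $H^1$ and have uniformly bounded supports. Rellich's theorem and Schwarz symmetrization give

$$\liminf F/\sqrt J\ge\min_{\mathcal V>0}\big[\mu(\lambda)/\mathcal V+\epsilon\mathcal V\big]=2\sqrt{\mu(\lambda)\epsilon}.\tag{13}$$

Sampling smooth functions on a disc gives the matching upper bound whenever $\lambda_J\le\lambda_*$. This proves (i).

**Part (ii).** Let $G_\nu=(-\nabla^2+\nu)^{-1}$ be the lattice Green function. We use the known asymptotics $\log G_\nu(x)\sim-|x|_\nu$ as $x\to\infty$ [15].

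Take a minimizer $f\ge0$ that realizes $\nu$. It solves $(-\nabla^2+\nu)f=\lambda f^3$. For every $\nu'<\nu$, the function $(-\nabla^2+\nu')f$ is nonpositive outside a finite set. Hence $f\le C e^{-|x|_{\nu'}}$ for every $\nu'<\nu$.

Truncate $f$ to $|x|_{\nu'}\le\frac12\log(1/J)$ and normalize. Since $f$ is a critical point, the energy cost is quadratic in the discarded tail, and so is $O(J\log(1/J))$. Letting $\nu'\uparrow\nu$ gives the upper bound. By (13), this also excludes the wide case.

For the lower bound, translate the optimal $f$ so that $f(0)\ge c$. In $\Omega$ it solves $(-\nabla^2+\nu_J)f=\lambda f^3$, and compactness gives $0<\nu_J\le\nu+o(1)$. For $z\notin\Omega$ put $b(z)=\sum_{y\sim z}f(y)$. The trial function $f+c\,b(z)\delta_z$ shows that $\Delta(\Omega)\ge c\,b(z)^2$.

Let $\tau$ be the exit time from $\Omega$ of the random walk with generator $\nabla^2$ started at $0$. Compare $f$ with $\lambda f(0)^3$ times the Dirichlet Green function. For fixed $\nu'>\nu$ and every $z\notin\Omega$, this gives

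$$C|\Omega|\sqrt{\Delta(\Omega)}\ge\sum_{z'\notin\Omega}b(z')\ge c\,\mathbb E\,e^{-\nu'\tau}\ge c\,G_{\nu'}(z)/G_{\nu'}(0).$$

The last step holds because the walk leaves $\Omega$ no later than it hits $z$. The left side is $O(J^{1/2}\log^3(1/J))$. So $\Omega$ contains all sites with $|z|_{\nu'}\le(\frac12-o(1))\log(1/J)$. Letting $\nu'\downarrow\nu$ proves (ii).

**Part (iii).** In the narrow case, $\mathcal E_{\lambda_*}\ge0$ gives $F\ge(sI_*/2-o(1))\sqrt J$. A minimizer realizing $I_*$, truncated at logarithmic radius, attains this bound. With (13) and Theorem 1,

$$\frac{E_h+4}{\sqrt J}\to\min\Big\{\frac{sI_*}2,\ 2\sqrt{\mu(\lambda_*)\epsilon}\Big\}.$$

At $\omega=0$, $E_h$ is the minimum over $\Psi$ of a $\lambda$-independent functional minus $\frac\lambda2\sum_x\|\Psi_x\|^4$. The left side is therefore concave in $s$, and $I/2$ is a supergradient. Supergradients of concave functions converge wherever the limit is differentiable. This proves (iii). ∎

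### e) Proof of Theorem 3

**Part (ii).** By translation invariance, $\phi(x,0)$ is independent of $x$. Keep only the terms with $n=0$ in (1) and let $L\to\infty$. This gives

$$\langle\psi,(h-E_{\rm pol})\psi\rangle\ge\|\nabla\psi(\cdot,0)\|^2.\tag{14}$$

The nonnegative ground state confined to $\Omega$ satisfies (5). Iterating (5) and using positivity, its $m$-phonon part at $x$ has squared norm at most $(g/\omega)^{2m}\psi(x,0)^2/m!$. Hence $\|\psi(\cdot,0)\|^2\ge e^{-\lambda/2\omega}$.

The definition of $\lambda_*$ gives $\|\nabla f\|^2\ge\lambda_*\|f\|^2/(2|\Omega|)$ for $f$ supported in $\Omega$. So $\Delta(\Omega)\ge\lambda_*e^{-\lambda/2\omega}/(2|\Omega|)$, and minimizing over $|\Omega|$ proves (ii).

**Part (i).** In the frame moving with the hole, $h$ decomposes into fibres $h(k)$ of total momentum $k$. We use the standard facts [16] that $h(k)$ has discrete spectrum below $E_{\rm pol}+\omega$, and that $E_{\rm pol}$ is a simple eigenvalue of $h(0)$. Its eigenvector $\varphi_0$ is nonnegative and has a nonzero vacuum component. Near $k=0$ it continues analytically to a ground state $\varphi_k$ of $h(k)$.

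By (14),

$$h(k)-E_{\rm pol}\ge2\sum_i(1-\cos k_i)\,|{\rm vac}\rangle\langle{\rm vac}| .$$

Thus $t^*>0$. Moreover, the bottom of $h(k)$ exceeds $E_{\rm pol}$ for $k\ne0$. Otherwise the modulus of its eigenvector would be $\varphi_0$, contradicting this inequality.

For the upper bound, use the state $\hat f(k)\big(\varphi_0+\sum_i\sin k_i\,\partial_i\varphi_k|_{k=0}\big)$. The hole lies within one site of the support of $f$, and the excess energy in each fibre is $t^*|k|^2+O(|k|^3)$. Let $f$ sample a smooth approximation to the Dirichlet ground state of a disc of area $\mathcal V$. Minimizing $t^*\pi j_0^2/\mathcal V+\epsilon J\mathcal V$ gives the stated value.

For the lower bound, take an optimal $\psi$ on a regular $\Omega$, and put $f(x)=\langle\varphi_0,\psi(x)\rangle$ in the moving frame. This function is supported in $\Omega$. The spectral gaps and $\|\varphi_k-\varphi_0\|=O(|k|)$ give, for every small $\eta>0$,

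$$\Delta(\Omega)\ge c(1-\|f\|^2),\qquad\Delta(\Omega)\ge\int\min\{(t^*-\eta)|k|^2,c_\eta\}\,|\hat f(k)|^2\frac{d^2k}{(2\pi)^2}.$$

The constants here may depend on $\lambda$ and $\omega$.

Extend $f$ as a step function and rescale lengths by $J^{-1/4}$, preserving the norm. Since $\Delta(\Omega)\le C\sqrt J$, these functions have uniformly bounded supports and tight Fourier transforms. A subsequence therefore converges in $L^2$ to a normalized $u\in H^1$, and

$$\liminf F/\sqrt J\ge t^*\|\nabla u\|^2+\epsilon\,|\{u\ne0\}| .$$

The Faber–Krahn inequality $\|\nabla u\|^2\ge\pi j_0^2/|\{u\ne0\}|$ completes the proof.

**Part (iii).** Choose $\frac12<a<1$ with $(1-a)\lambda>8$. Define wells in configuration space by

$$\mathcal A_z=\{(x,n):\ x=z,\ n_z>a|n|,\ \omega|n|>\lambda/32\}.$$

A step of $h$ changes $n_z-n_{z'}$ by at most one, so different wells are at graph distance at least $c/\omega$. As quadratic forms,

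$$h\ge-4-g+\omega|n|-\sqrt{2\lambda\omega n_x}.$$

Outside the wells the right side is at least $-4-g-a\lambda/2$. Since $E_L\le-\lambda/2$, for small $\omega$ we have $Q(\psi)\ge c\|\psi\|^2$ whenever $\psi$ vanishes on the wells.

Let $w=e^{\beta\min(\mathrm{dist},R)}$, where dist is the graph distance to the wells. For $\psi\ge0$ put $T(\psi)=\sum_{\{i,j\}}|h_{ij}|\psi_i\psi_j$. By (2), $T(\psi)\le C(Q(\psi)+\|\psi\|^2)$. By (1),

$$c\|(w-1)\phi\|^2\le Q((w-1)\phi)=Q(w\phi)\le C\beta^2T(w\phi).$$

For a small fixed $\beta$, these inequalities give $T(w\phi)+\|w\phi\|^2\le C$.

Restrict $\phi$ to $\mathrm{dist}<R$. By (1), this costs at most $Ce^{-2\beta R}$, both in energy and in squared norm. For $R\le c/\omega$, the restriction splits into uncoupled pieces, each with the hole in one cube of radius $R$. Letting $L\to\infty$ gives $\Delta(\Lambda_R)\le Ce^{-2\beta R}$. Take $R=\lceil\log(1/J)/2\beta\rceil$. ∎

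## III. Discussion and conclusions

For one hole on the infinite square lattice at small $J$, we have shown the following.

- **The adiabatic collapse is abrupt.** It takes place in a window of width $o(\sqrt J)$, at a distance $s_c\sqrt J$ below the Holstein threshold. The $J$-independent $\lambda_c$ of the four-site cluster [1] is therefore a finite-size effect. Our $\lambda_c$ marks the collapse to lattice size, which need not be the first appearance of a distortion.
- **A small polaron still carries a large bubble.** By concavity in $J$, the ground state has $\langle W\rangle\sim\frac14\epsilon a(\nu)\log^2(1/J)$ for $\lambda\ge\lambda_*$. Below $\lambda_*$, $\langle W\rangle$ is of order $J^{-1/2}$.
- **Dynamical phonons remove the change of exponent.** At every $\omega>0$ the law is $\sqrt J$, and the phonons enter it only through $t^*$. At $\lambda=0$ it reduces to the familiar bubble formula [8].
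- **The limits $\omega\to0$ and $J\to0$ do not commute.** For $\lambda>16$, the frozen-phonon order $J\log^2(1/J)$ holds when $\omega\log(1/J)$ is small. It fails once this product exceeds $\lambda/2$ by a fixed margin.

The results are asymptotic. They give no useful numerical value for $J_0$, and they do not cover finite doping or the Hubbard–Holstein model at finite $U$.
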